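\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\pb}{\overline{p}}
\newcommand{\Gsh}{\Gamma_{\rm shock}}
\newcommand{\Gso}{\Gamma_{\rm sonic}}
\newcommand{\Ga}{\Gamma_{\rm arc}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\er}{\mathbf{e}_r}
\newcommand{\et}{\mathbf{e}_\theta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Two-Shock Riemann Problem]
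{A Short Proof of Global Existence for\\ a Two-Shock Riemann Problem\\ for the Pressure Gradient System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Riemann problem for the pressure gradient system with two shocks and two vortex sheets. We give a short proof of the theorem of Chen, Wang, and Zhu that the associated free boundary problem is solvable for every angle between the shocks, with a strictly convex diffracted shock that stays away from the inner sonic circle, and with a pressure that is Lipschitz, and no better, across the outer sonic circle. The boundary conditions are read as Dirichlet data for the direction of the pressure gradient. In this form they do not degenerate on the axis of symmetry, and the curvature of the approximate shocks is positive by construction. The maximum principle then bounds the pressure gradient in the whole subsonic region, corners included, and one degree argument determines the pressure and the shock together. No theory of oblique derivative problems or of degenerate elliptic equations is used.
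\end{abstract}

\maketitle

\section{Introduction}

If the transport terms are removed from the flux of the two-dimensional ($2$-D) compressible Euler equations and the density is normalized, what remains is the pressure gradient system
\begin{equation}\label{pgs}
\mathbf u_t+\nabla p=0,\qquad \big(\tfrac12|\mathbf u|^2+p\big)_t+\dv(p\mathbf u)=0
\end{equation}
for the velocity $\mathbf u$ and the pressure $p>0$. Its $2$-D Riemann problems display wave patterns close to those of gas dynamics; see Zhang-Li-Zhang \cite{ZLZ}.

We study Riemann data made of four constant states in four sectors, symmetric about the vertical axis, with pressures $p_1>p_2=p_3=p_4>0$. State $(1)$ lies above two shocks, each inclined at an angle $\alpha_1\in(0,\frac\pi2)$ to the horizontal, and the other three states are separated by two vortex sheets. In the self-similar plane, the shocks bend after entering the sonic circle of state $(1)$ and join into one transonic shock. This shock is a free boundary for a degenerate elliptic equation for $p$.

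Zheng \cite{Zheng} solved this problem for small $\alpha_1$. The theorem for all angles is due to Chen-Wang-Zhu \cite[Theorem 2.1]{CWZ}; see also the survey \cite{Chen}. Theirs is the only proof known to us. It follows the approach of \v{C}ani\'c-Keyfitz-Kim \cite{CKK} and Chen-Deng-Xiang \cite{CDX} to the nonlinear wave system. The equation is regularized and cut off, and a tangential oblique derivative problem with a one-point Dirichlet condition is solved in weighted H\"older spaces. Two nested fixed point arguments then give the pressure and the shock. Contact with the inner sonic circle is excluded by two-sided barriers and a rescaling argument, and the outer sonic circle is treated by the methods of Bae-Chen-Feldman \cite{BCF} and Chen-Feldman \cite{CF}.

Our aim is a simpler, self-contained proof of that theorem. It rests on two observations. First, behind the shock, $\nabla p$ is the curvature of the shock times an explicit vector that never vanishes. The boundary conditions therefore prescribe the \emph{argument} of $\nabla p$, and this is an ordinary Dirichlet problem. Second, the same relation gives the right sign for a maximum principle for the first derivatives of $p$. One estimate then yields the compactness needed for existence, the regularity of $p$ at the sonic circle and at the corners, and the $C^{1,1}$ bound for the shock. It also shows that $p$ is Lipschitz in the closed subsonic region.

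Several ingredients have earlier sources. Lighthill \cite{Lighthill} solved the \emph{linearized} shock diffraction problem by prescribing the argument of a complex pressure gradient and fixing its size by an integral condition along the shock. Our iteration is a nonlinear version of his construction, in which logarithms are taken as in the theory of generalized analytic functions \cite{Vekua}. Moving the sonic arc slightly inward is a device of Elling-Liu \cite{EL}, and degree theory is applied to transonic shocks in \cite{EL,CF}. Comparison of $p$ with the squared radius, and barriers with fractional powers near the inner sonic circle, appear in \cite{CKK,CDX,CWZ}. The gradient estimate is of Bernstein type; {\it cf.} \cite[Chapter 15]{GT}. From \cite{CWZ} we take the formulation of the problem, but we use none of its lemmas.

In \S\ref{s2} we state the problem and the theorem and outline the proof. The solution is constructed in \S\ref{s3}. In \S\ref{s4} we show that its regularity at the sonic boundary is optimal.

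\section{The Free Boundary Problem and Main Theorem}\label{s2}

\subsection{The free boundary problem in the self-similar coordinates}
Write
$$
X=(\xi,\eta)=\Big(\frac{x_1}t,\frac{x_2}t\Big)=(r\sin\theta,-r\cos\theta).
$$
Thus $\theta$ is measured from the negative $\eta$--axis; the polar angle of \cite{CWZ} is $\theta+\frac{3\pi}2$. Put
$$
r_i=\sqrt{p_i},\qquad h=\sqrt{\frac{p_1+p_2}2},\qquad
\theta_1=\alpha_1+\arccos\frac h{r_1}<\frac{3\pi}4 .
$$
The planar shocks lie on the lines $r\cos(\theta\mp\alpha_1)=h$. They reach the sonic circle $\{r=r_1\}$ at the points $P_1$ and $P_3$, where $\theta=\pm\theta_1$. The subsonic region $\Omega$ is bounded by these points and the open arcs
$$
\Gsh=\{r=R(\theta),\ |\theta|<\theta_1\},\qquad
\Gso=\{r=r_1,\ \theta_1<\theta<2\pi-\theta_1\}.
$$
The pressure does not jump across the vortex sheets, so it equals $p_2$ everywhere ahead of the shock. We write $J=p-p_2$ and $\pb=\frac12(p+p_2)$. Eliminating $\mathbf u$ from \eqref{pgs} and from the Rankine-Hugoniot conditions leads to \cite[Problem 2.1]{CWZ}:

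\begin{problem}\label{prob}
Find $p$ and $R$, with $R(\pm\theta_1)=r_1$ and $p=p_1$ on $\Gso$, such that
\begin{equation}\label{eq}
(pI-X\otimes X):D^2p+\frac{(X\cdot\nabla p)^2}p-2X\cdot\nabla p=0\qquad\text{in }\Omega
\end{equation}
and
\begin{equation}\label{RH}
R'=(\operatorname{sgn}\theta)\,R\sqrt{\frac{R^2-\pb}{\pb}},\qquad
\beta_1p_r+\beta_2p_\theta=0\qquad\text{on }\Gsh,
\end{equation}
where
$$
\beta_1=2R'\Big(\frac{r^2-\pb}{r^2}-\frac J{4\pb}+\frac{\pb(r^2-p)}{r^2p}\Big),\qquad
\beta_2=\frac{4(r^2-\pb)}{r^2}-\frac J{2\pb}.
$$
\end{problem}

Equation \eqref{eq} is elliptic where $p>r^2$. Its divergence form is
\begin{equation}\label{div}
\dv(A\nabla p)+p^{-1}X\cdot\nabla p=0,\qquad A:=I-p^{-1}X\otimes X .
\end{equation}
Most computations are shortest in the variable $\sigma=1/r$; note that $\partial_\sigma$ points into $\Omega$. With
$$
q=p_\sigma,\qquad y=p_\theta,\qquad a=\sigma^2-\frac1p,\qquad L=a\partial_\sigma^2+\partial_\theta^2,
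$$
the equation reads
\begin{equation}\label{eqs}
Lp+F=0,\qquad F:=\sigma q+\frac{q^2}{p^2}.
\end{equation}

\subsection{The shock conditions in terms of the curvature}
Describe the shock by $\sigma=S(\theta):=1/R(\theta)$, and set
$$
K=-S',\qquad \mu=S+S'',\qquad \phi=\theta-\arctan\frac KS .
$$
A prime denotes the derivative $\partial_\theta-K\partial_\sigma$ along the shock. The outer normal is $(\sin\phi,-\cos\phi)$, and
\begin{equation}\label{phi}
K'=S-\mu,\qquad \phi'=\frac{S\mu}{S^2+K^2}.
\end{equation}
Hence $\mu$ is a positive multiple of the curvature. For $p>p_2$, let
$$
m=\frac{2\pb}p=2-\frac Jp\in(1,2),\qquad z=\frac{8\pb^2K^2}J,\qquad
(V_1,V_2)=2p\pb\,\big(1-z,\ K(1+m-z)\big).
$$
The vector $(V_1,V_2)$ never vanishes, since $z=1$ forces $K\neq0$. We replace \eqref{RH} by
\begin{equation}\label{bc}
(q,y)=\mu\,(V_1,V_2)\qquad\text{on }\Gsh .
\end{equation}

\begin{lemma}\label{lem:RH}
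Suppose that $p>p_2$ and \eqref{bc} hold along the shock, and that $S^2+K^2=1/\pb$ at one endpoint. Then, along the shock,
\begin{gather}
p'=4\pb^2K\mu,\qquad Kp'=\tfrac12zJ\mu,\label{id1}\\
S^2+K^2=\frac1\pb,\qquad a+K^2=\frac J{2p\pb},\qquad z=2m-\frac{8\pb^2a}J.\label{id2}
\end{gather}
If also $\theta K(\theta)\ge0$ for all $\theta$, then \eqref{RH} holds.
\end{lemma}

\begin{proof}
Inserting \eqref{bc} in $p'=y-Kq$ gives \eqref{id1}. Hence $(1/\pb)'=-2K\mu=(S^2+K^2)'$, and \eqref{id2} follows. As $R'=R^2K$, the first identity in \eqref{id2} is the square of the first equation in \eqref{RH}. It also gives $(r^2-\pb)/r^2=\pb K^2$, so that
$$
\beta_2=\frac J{2\pb}(z-1),\qquad \beta_1=R'\Big(\beta_2-\frac Jp\Big)=\frac{JR'}{2\pb}(z-1-m).
$$
Since $R'p_r=-Kq$, the second equation in \eqref{RH} says that $V_2q-V_1y=0$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $p_1>p_2>0$ and $\alpha_1\in(0,\frac\pi2)$. Problem {\rm\ref{prob}} has a solution, even in $\theta$, with $r^2<p<p_1$ in $\Omega$ and
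$$
p\in C^\infty(\Omega\cup\Gsh)\cap C^{0,1}(\Ob),\qquad
R\in C^\infty((-\theta_1,\theta_1))\cap C^{1,1}([-\theta_1,\theta_1]).
$$
It has the following properties, with $c>0$ depending only on $p_1$ and $p_2${\rm:}
\begin{enumerate}
\item[\rm(i)] $p\ge p_2+c$ and $R\ge r_2+c$, so that $\Gsh$ does not meet the sonic circle $\{r=r_2\}${\rm;}
\item[\rm(ii)] $\Gsh$ is the graph of a strictly convex function $\eta(\xi)$, tangent to the planar shocks at $P_1$ and $P_3${\rm;}
\item[\rm(iii)] $p$, continued by $p_1$, is Lipschitz continuous up to and across $\overline{\Gso}${\rm;}
\item[\rm(iv)] This regularity is optimal{\rm:} on every ray through $\Gso$,
\begin{equation}\label{opt}
\liminf_{r\uparrow r_1}\frac{p_1-p}{r_1-r}\ge c .
\end{equation}
Thus $p$ is not $C^1$ across any point of $\Gso$. Moreover, $\nabla p$ has no limit from inside $\Omega$ at $P_1$ or $P_3$.
\end{enumerate}
\end{theorem}

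This contains \cite[Theorem 2.1]{CWZ}, for every H\"older exponent in $(0,1)$. Two complements in \cite{CWZ} lie outside that theorem and are not reproved here: the one-sided $C^{1,\alpha}$ expansion on the open sonic arc (Lemma 4.3 there, which is added to the statement in \cite{Chen}), and the recovery of $\mathbf u$ by integration along rays (\S5 there).

\subsection{Main strategies}
The proof has four steps.
\begin{enumerate}
\item[1.] We move the sonic arc inward by $\varepsilon$ and leave the equation unchanged. For a given shock and given coefficients, we solve a Dirichlet problem for the argument of the gradient (\S\ref{s31}).
\item[2.] We prove estimates independent of $\varepsilon$ by the maximum principle (\S\ref{s32}).
\item[3.] We take the new curvature from \eqref{bc}, scale it so that the shock turns through the required angle, and deform that angle to zero (\S\ref{s33}).
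\item[4.] We let $\varepsilon\to0$. Only then do we check the sign of $K$ (\S\ref{s34}) and prove \eqref{opt} (\S\ref{s4}).
\end{enumerate}

We use the following facts about uniformly elliptic equations
$\dv(\mathsf A\nabla u+\mathbf f)+\mathbf b\cdot\nabla u=g$ with bounded $\mathsf A,\mathbf f,\mathbf b,g$ in a bounded Lipschitz domain, together with the corresponding estimates.
\begin{enumerate}
\item[(E1)] The Dirichlet problem with Lipschitz data has a unique $H^1$ solution, which is bounded. Solutions are H\"older continuous in the interior and up to any boundary portion on which their values are Lipschitz \cite[Theorems 8.3, 8.16, 8.24, 8.29]{GT}.
\item[(E2)] If the coefficients are $C^{k,\gamma}$, $k\ge0$, then solutions are $C^{k+1,\gamma}$ in the interior and up to any $C^{k+1,\gamma}$ boundary portion on which they vanish \cite[Corollary 8.36 and Chapter 6]{GT}.
\item[(E3)] If $\mathbf f=0$ and $g=0$, nonnegative solutions satisfy the interior Harnack inequality \cite[Corollary 8.21]{GT}.
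\end{enumerate}
We also use the interior analyticity of solutions of analytic elliptic equations \cite{Morrey}, and the Leray-Schauder theorem \cite{LS} in this form:
\begin{enumerate}
\item[(LS)] Let $\mathcal X$ be a Banach space, and let $\cO\subset[0,\alpha_1]\times\mathcal X$ be bounded and relatively open, with $(0,0)\in\cO$. Let $T:\overline\cO\to\mathcal X$ be continuous and compact, with $T(0,\cdot)=0$ and $T(\alpha,u)\ne u$ on $\overline\cO\setminus\cO$. Then $T(\alpha_1,\cdot)$ has a fixed point.
\end{enumerate}

\section{Global Existence for the Free Boundary Problem}\label{s3}

For $\alpha\in[0,\alpha_1]$ and small $\varepsilon>0$, put $r_\varepsilon=r_1-\varepsilon$ and $\theta_*=\alpha+\arccos(h/r_\varepsilon)$.

\begin{definition}\label{def}
A \emph{configuration} of angle $\alpha$ is a pair $(S,p)$, even in $\theta$, with the following properties.
\begin{enumerate}
\item[(a)] $S\in C^2([-\theta_*,\theta_*])$ is positive, $S(\theta_*)=1/r_\varepsilon$, $\phi(\theta_*)=\alpha$, and $S^2+K^2>r_\varepsilon^{-2}$.
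\end{enumerate}
The last inequality, applied at an interior minimum of $S$, shows that the curve $\Gsh=\{\sigma=S(\theta),\ |\theta|<\theta_*\}$ lies in $\{r<r_\varepsilon\}$. Together with $\Ga=\{r=r_\varepsilon,\ \theta_*<\theta<2\pi-\theta_*\}$ and the corners $P_\pm$ at $\theta=\pm\theta_*$, it bounds a star-shaped Lipschitz domain $\Omega$.
\begin{enumerate}
\item[(b)] $p\in C^1(\Ob)$, $p>\max\{r^2,p_2\}$ in $\Ob$, and $p(P_\pm)=p_1$.
\end{enumerate}
A configuration is a \emph{regularized solution} if, in addition:
\begin{enumerate}
\item[(c)] $p$ is $H^2$ away from the corners and solves \eqref{eq}; \eqref{bc} holds with $\mu>0$ on $\Gsh$; $p=p_1$ and $q<0$ on $\Ga$; and $\nabla p$ vanishes exactly at $P_\pm$.
\end{enumerate}
\end{definition}

At the corners of any configuration, $S^2+K^2=h^{-2}=1/\pb$. Hence \eqref{id2} holds there, with $a=O(\varepsilon)$. We take $\varepsilon$ so small that
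\begin{equation}\label{small}
r_\varepsilon>\tfrac12(h+r_1),\qquad z>1+m\quad\text{at }P_\pm .
\end{equation}

\subsection{The linear problem with a fixed boundary}\label{s31}
Fix a configuration. With $\er,\et$ the polar unit vectors, define
$$
\tau=\sqrt{1-r^2/p},\qquad \ell=-e^{-i\theta}(\tau\er-i\et),\qquad \cD=\bar\ell\cdot\nabla .
$$
The complex vector $\ell$ is a smooth function of $(X,p)$, also at the origin, because it differs from a constant by $re^{-i\theta}X/(p(1+\tau))$. The map $G\mapsto\ell\cdot G$ is an isomorphism from $\mathbb R^2$ to $\mathbb C$, and
\begin{equation}\label{ell}
\ell\otimes\bar\ell=A+i\tau(\er\otimes\et-\et\otimes\er),\qquad
\ell\cdot\nabla u=\sigma e^{-i\theta}\big(\sqrt a\,u_\sigma+iu_\theta\big).
\end{equation}

\begin{lemma}\label{lem:D}
{\rm(a)} Let $f_1,f_2\in L^\infty(\Omega)$, and let $\omega_0$ be a real Lipschitz function on $\partial\Omega$. There is a unique $W\in H^1(\Omega)\cap C(\Ob)$ such that
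\begin{equation}\label{W}
\cD W=f_1+f_2e^{-2i\im W},\qquad \im W=\omega_0\ \text{ on }\partial\Omega,\qquad \re W(0)=0 .
\end{equation}
It is bounded in $H^1(\Omega)\cap C^\gamma(\Ob)$. The bound and $\gamma\in(0,1)$ depend only on the norms of the data, $\min\tau$, and the Lipschitz character of $\Omega$.

{\rm(b)} Near a point of $\Ob$, let $W\in H^1\cap C^0$ be real on $\partial\Omega$, with $\cD W$ bounded. Then $W\in C^\gamma$ in a smaller neighborhood. If $p,\cD W\in C^{k,\gamma}$ and $\partial\Omega\in C^{k+1,\gamma}$ there, then $W\in C^{k+1,\gamma}$. Both assertions hold with estimates.
\end{lemma}

\begin{proof}
Write $W=\rho+i\omega$. Multiply the equation $\cD W=f$ by $\ell$ and take imaginary parts. By \eqref{ell}, we obtain the equivalent system
\begin{equation}\label{conj}
\nabla^\perp\rho=\tau^{-1}\big(A\nabla\omega-\im(f\ell)\big),
\end{equation}
where $\perp$ is the rotation by $\frac\pi2$. As $\Omega$ is simply connected, $\rho$ exists exactly when the right side is divergence free. Thus \eqref{W} is a Dirichlet problem
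$$
\dv\big(\tau^{-1}A\nabla\omega+\mathbf f(X,\omega)\big)=0,\qquad \omega=\omega_0\ \text{ on }\partial\Omega,
$$
with $\mathbf f$ bounded, and Lipschitz in $\omega$. Freezing $\omega$ in $\mathbf f$ gives a continuous map of $L^2$ into a bounded subset of $H^1$, so a solution exists by Schauder's theorem. The difference $u\in H^1_0$ of two solutions satisfies $\dv(\tau^{-1}A\nabla u+u\mathbf b)=0$ with $\mathbf b$ bounded. Testing with the solution $w\in H_0^1$ of $-\dv(\tau^{-1}A\nabla w)+\mathbf b\cdot\nabla w=u$ gives $\int u^2=0$.

By (E1), $\omega\in C^\gamma$. Caccioppoli's inequality then gives $\int_{B_s\cap\Omega}|\nabla\omega|^2\le Cs^{2\gamma}$ for discs of radius $s$. By \eqref{conj} the same holds for $\rho$, so $\rho\in C^\gamma$ by Morrey's lemma. This argument is local, and so it also proves the first assertion of (b). The second follows from (E2) for $\omega$ and then \eqref{conj} for $\rho$.
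\end{proof}

We now freeze the coefficients of \eqref{eq} and \eqref{bc} at the given configuration. Put $b=p^{-2}(X\cdot\nabla p-2p)X$.

\begin{lemma}\label{lem:lin}
For some $\gamma>0$ there are even functions $u\in C^{1,\gamma}(\Ob)$ and $\tilde\mu\in C^\gamma([-\theta_*,\theta_*])$, with $u\in H^2$ away from the corners, such that $\nabla u$ vanishes exactly at $P_\pm$ and
$$
\begin{cases}
A:D^2u+b\cdot\nabla u=0&\text{in }\Omega,\\
(u_\sigma,u_\theta)=\tilde\mu\,(V_1,V_2),\quad\tilde\mu>0\quad&\text{on }\Gsh,\\
u=0,\quad u_\sigma<0&\text{on }\Ga .
\end{cases}
$$
\end{lemma}

\begin{proof}
1. \emph{The equation.} For a real vector field $G$ and $Z=\ell\cdot G$, \eqref{ell} gives
$$
\cD Z=A:DG-i\tau\curl G+(\cD\ell)\cdot G .
$$
Hence $G$ is the gradient of a solution if and only if $\cD Z=(\cD\ell-b)\cdot G$. Expressing $G$ through $Z$, we write this as
\begin{equation}\label{Z}
\cD Z=b_1Z+b_2\overline Z,
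\end{equation}
where $b_1,b_2$ are smooth functions of $(X,p,\nabla p)$.

2. \emph{The boundary conditions.} By \eqref{ell}, they hold, after a constant is added to $u$, if $\arg Z=\Theta$, where
$$
\Theta=\arg\big(\sqrt a\,V_1+iV_2\big)-\theta\ \ \text{on }\Gsh,\qquad \Theta=\pi-\theta\ \ \text{on }\Ga .
$$
Here we regard $\sqrt a\,V_1+iV_2$ as a function of $(\sigma,p,K)$ and take the continuous argument that vanishes at $K=0$. As $K$ increases from $0$, this number passes through the first quadrant ($z<1$) and the second ($1<z<1+m$), and then stays in the third. By \eqref{small}, $\Theta$ therefore jumps \emph{downward} as $\theta$ increases through $\theta_*$. Since $\Theta$ is odd, it has the same jump at $-\theta_*$. It is Lipschitz on each of the two arcs.

3. \emph{The corners.} Consider the affine functions
$$
\zeta_\pm(X)=(P_\pm-X)\cdot(\er+i\tau\et)\big|_{P_\pm}.
$$
We have $\re\zeta_\pm>0$ in $\Ob\setminus\{P_\pm\}$, and we use principal branches. As $\cD\zeta_\pm$ is Lipschitz and vanishes at $P_\pm$, the function $\cD\log\zeta_\pm$ is bounded. The argument of $\zeta_\pm$ is Lipschitz on each of the two $C^2$ arcs, and it too jumps downward at $P_\pm$: at $P_+$ it passes from a value in $(0,\frac\pi2)$ to $-\frac\pi2$. Let $\kappa>0$ be the ratio of the jump of $\Theta$ to this jump; it depends only on $p_1,p_2,\varepsilon$. Then, with $Z_0=\zeta_+^\kappa\zeta_-^\kappa$, the function $\omega_0=\Theta-\arg Z_0$ is Lipschitz on all of $\partial\Omega$.

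4. Solve \eqref{W} with $f_1=b_1-\cD\log Z_0$ and $f_2=b_2\overline{Z_0}/Z_0$, and set
$$
Z=Z_0e^W .
$$
Then $Z$ is H\"older continuous, solves \eqref{Z}, vanishes exactly at $P_\pm$, and has argument $\Theta$ on the two arcs. By uniqueness, the reflection $\theta\mapsto-\theta$ conjugates $W$, and hence $Z$. The function $u$ with $\ell\cdot\nabla u=Z$ and $u(P_+)=0$ has all the stated properties.
\end{proof}

\begin{lemma}\label{lem:smooth}
A regularized solution is $C^\infty$ away from the corners. Away from $\overline{\Ga}$, its derivatives are locally bounded in terms of $\|p\|_{C^1}$, $\|S\|_{C^2}$, and local positive lower bounds for $p-r^2$ and $p-p_2$.
\end{lemma}

\begin{proof}
The function $Z=\ell\cdot\nabla p$ satisfies \eqref{Z}. Let $Y=Z$ near an interior point, $Y=e^{i\theta}Z$ near a point of $\Ga$, and
$$
Y=\frac{e^{i\theta}Z}{\sigma(\sqrt a\,V_1+iV_2)}
$$
near a point of $\Gsh$, with $V_1,V_2$ evaluated at $p(X)$ and $K(\theta)$. Then $Y$ is real on the boundary, $Y=\mu$ on $\Gsh$, and $\cD Y$ is a smooth function of $(X,p,\nabla p,K,K')$. By Lemma \ref{lem:D}(b), $Y\in C^\gamma$. Inductively, $Y\in C^{k,\gamma}$ gives $p\in C^{k+1,\gamma}$ and $S\in C^{k+2,\gamma}$, hence $\cD Y\in C^{k,\gamma}$ and $Y\in C^{k+1,\gamma}$.
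\end{proof}

\subsection{Uniform estimates for the regularized problem}\label{s32}
In this subsection $(S,p)$ is a regularized solution, so that \eqref{id1} and \eqref{id2} hold. Positive constants $c,c_j,C$ depend only on $p_1$ and $p_2$. No sign is assumed for $K$.

\begin{proposition}\label{prop:C0}
We have $p_2+c\le p\le p_1$ and $p-r^2\ge c\,(p_1-r^2)$ in $\Ob$.
\end{proposition}

\begin{proof}
1. \emph{The extrema of $p$.} They lie on $\partial\Omega$, since $\nabla p\ne0$ in $\Omega$. At an extremum on $\Gsh$, \eqref{id1} gives $K=0$, so $q>0$ and the point is not a maximum. Hence $p\le p_1$, and the minimum $p_0\in(p_2,p_1)$ is attained at a point $X_0\in\Gsh$, with polar coordinates $(r_0,\theta_0)$, where $K=0$. By \eqref{id2}, $r_0^2=\frac12(p_0+p_2)$ and $S$ is maximal at $\theta_0$. Thus $\mu(\theta_0)\le S(\theta_0)$, and
\begin{equation}\label{X0}
r_2<r_0<h,\qquad \{r<r_0\}\subset\Omega,\qquad q(X_0)\le C .
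\end{equation}

2. \emph{There is $c_0>0$ such that no function $r^2+\chi$ with $\|\chi\|_{C^2}\le c_0$ touches $p$ from below at a point of $\Omega$.} Indeed, at such a point $p=r^2+O(c_0)$, $\nabla p=2X+O(c_0)$, and $D^2p\ge(2-Cc_0)I$. The left side of \eqref{eq} is then at least $2p-Cc_0$, which is positive for small $c_0$.

3. \emph{The inner sonic circle.} Let $X_1$ be the point $r=r_0$, $\theta=\pi$. By \eqref{small} and $\theta_*<\frac{3\pi}4$, $\Omega$ contains a disc about $X_1$ whose radius $d$ depends only on $p_1,p_2$. In this disc,
\begin{equation}\label{top}
p\ge r^2+c_1\big(d^2-|X-X_1|^2\big)
\end{equation}
for a small $c_1$. Otherwise the difference of the two sides has an interior minimum with value in $(-c_1d^2,0)$, contrary to Step 2.

Put $x=\sigma-p_0^{-1/2}$ and $s=x(X_0)$. Then $0<s\le C(p_0-p_2)$, and we must bound $s$ from below. Fix a small $x_0\in(0,1)$, depending only on $p_1,p_2$. We may assume $s<x_0/2$. At the point $x=x_0$, $\theta=\pi$, \eqref{top} gives $p-p_0\ge c_1d^2-Cx_0\ge c$. In the disc $\{x>x_0/2\}\subset\Omega$, equation \eqref{div} is uniformly elliptic because $p\ge p_0$. By (E3), $p-p_0\ge c_2$ on the whole circle $\{x=x_0\}$, and we may take $c_2\le p_2$. Consequently,
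\begin{equation}\label{bar}
p\ge p_0+c_2\big(x^{3/4}-s^{3/4}-(\theta-\theta_0)^2\big)
\end{equation}
on the boundary of $\{s<x<x_0,\ |\theta-\theta_0|<1\}$. Suppose that the difference of the two sides has a negative minimum inside. At that point,
$$
q=\tfrac34c_2x^{-1/4},\qquad q_\sigma\ge-\frac q{4x},\qquad p_{\theta\theta}\ge-2c_2,\qquad p-p_0\le c_2x^{3/4}=\tfrac43xq .
$$
In particular $p\le2p_0$, and so
$$
0<a\le2\sigma x+\frac{p-p_0}{pp_0}\le2\sigma x+\frac{8xq}{3p^2}.
$$
Now \eqref{eqs} gives $0\ge\frac12\sigma q-2c_2=c_2(\frac38\sigma x^{-1/4}-2)$, which is false for small $x_0$. Thus \eqref{bar} holds throughout, with equality at $X_0$. Hence $\frac34c_2s^{-1/4}\le q(X_0)\le C$, and $s\ge c$.

4. \emph{Ellipticity.} Let $\lambda>0$ be the minimum of $(p-r^2)/(p_1-r^2)$ in $\Ob$. This quotient equals $1$ on $\overline{\Ga}$. If $\lambda$ is small, Step 2 shows that the minimum is attained on $\Gsh$. At that point $a\le C\lambda$, $J\ge c$, and $m-1\ge p_2/p_1$, so \eqref{id2} gives $z>1+m$ for small $\lambda$. Hence $Ky<0$ by \eqref{bc}. But $w=p-r^2-\lambda(p_1-r^2)$ is minimal there, so $w_\sigma\ge0$ and $y=w_\theta=Kw_\sigma$. This contradiction shows that $\lambda\ge c$.
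\end{proof}

\begin{proposition}\label{prop:C1}
We have $|\nabla p|\le C$ in $\Ob$ and $\mu\le C$ on $\Gsh$.
\end{proposition}

\begin{proof}
1. \emph{Identities on the shock.} By \eqref{id2}, $S$ and $K$ are bounded and $0\le z<2m$. By \eqref{eqs}, $q'=y_\sigma-Kq_\sigma$ and $y'=-aq_\sigma-F-Ky_\sigma$. Therefore
\begin{equation}\label{normal}
(a+K^2)q_\sigma=-y'-Kq'-F,\qquad (a+K^2)y_\sigma=aq'-Ky'-KF .
\end{equation}
The Wronskian $\cW=yq'-qy'$ does not contain $\mu'$. Indeed, by \eqref{bc},
$$
\frac{\cW}{(2p\pb\mu)^2}=-(1-z)(1+m-z)K'-mKz'-(1-z)Km' .
$$
From \eqref{id1} and the definitions of $z$ and $m$,
$$
mKz'=2mzK'+\tfrac12(4-3m)z^2\mu,\qquad Km'=-\tfrac12(m-1)(2-m)z\mu .
$$
With $K'=S-\mu$, this gives
\begin{align}
\frac{\cW}{(2p\pb\mu)^2}
&=(\mu-S)\big((1-z)^2+m(1+z)\big)+\frac{\mu z}2\big((m-1)(2-m)-(2-m^2)z\big)\notag\\
&\ge\mu\big((1-z)^2+m\big)-C,\label{wr}
\end{align}
because $\frac12(2-m^2)z^2\le\frac12z^2\le mz$.

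2. \emph{The radial derivative.} The function $q=-r^2p_r$ is continuous in $\Ob$ and vanishes at the origin and at the corners. Consider a point where $|q|$ is maximal.

In $\Omega$, we have $\nabla q=0$ and $qLq\le0$ at that point. Differentiating \eqref{eqs} in $\sigma$ gives $Lq=2q^3/p^3-q$ there, so $2q^2\le p^3$.

On $\Ga$, we have $q<0$ and $p_{\theta\theta}=0$. Thus $0\ge aqq_\sigma=-q^2(\sigma+q/p^2)$, and $|q|\le\sigma p^2$.

On $\Gsh$, we have $q'=0$ and $qq_\sigma\le0$, so \eqref{normal} gives $\cW\le q^2(\sigma+q/p^2)$. Here $q^2=(2p\pb\mu)^2(1-z)^2$ and $q/p^2=m\mu(1-z)$. By \eqref{wr},
$$
\mu\big(t^2+m(1-t^3)\big)\le C,\qquad t:=1-z\le1 .
$$
The factor of $\mu$ is at least $1+t^2(1-t)\ge1$, so $\mu$ and $q$ are bounded at this point. In all cases, $|q|\le C$ in $\Ob$.

3. \emph{The angular derivative.} In $\{r\le r_2/2\}$ we have $|\nabla p|\le C$, by (E1) and (E2) applied to \eqref{div}. Let
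$$
N=p_1-r^2,\qquad B=\Lambda+\frac{p-p_1}N\in[\Lambda-1,\Lambda],
$$
where $\Lambda\ge2$ will be fixed below. For $r\ge r_2/2$, Step 2, \eqref{eqs}, and Proposition \ref{prop:C0} give
\begin{equation}\label{B}
|F|\le C,\qquad cN\le a\le CN,\qquad B_\theta=\frac yN,\qquad |B_\sigma|+|LB|\le\frac CN .
\end{equation}
Since $y$ is odd, it suffices to bound $y$ from above at a maximum point of $y/B$. We may assume that $r>r_2/2$ and that $y$ is large there. Then the point is not on $\overline{\Ga}$, where $y=0$.

Suppose that it lies on $\Gsh$. By \eqref{bc} and Step 2, $\mu\ge cy$ and $\mu|1-z|\le C$. Hence $z<\frac32$, so that $a\ge c$ by \eqref{id2}, and $N\ge c$. Also $\cW\ge cy^3$ by \eqref{wr}. Maximality and \eqref{B} give
$$
|y'|=\frac{y|B'|}B\le\frac{Cy^2}\Lambda,\qquad y_\sigma\le\frac{yB_\sigma}B\le Cy .
$$
By \eqref{normal},
$$
Cy^2\ge(a+K^2)yy_\sigma=a\cW+(aq-Ky)y'-KFy\ge\Big(c-\frac C\Lambda\Big)y^3-Cy .
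$$
These constants do not depend on $\Lambda$. We fix $\Lambda$ large and obtain $y\le C$.

Suppose that the point lies in $\Omega$. Then $\nabla y=y\nabla B/B$ and $Ly\le yLB/B\le Cy/N$. Differentiating \eqref{eqs} in $\theta$ and using $aq_\sigma=-y_\theta-F$, we find
$$
Ly=\frac{y\,(y_\theta+F)}{ap^2}-\Big(\sigma+\frac{2q}{p^2}\Big)y_\sigma+\frac{2q^2}{p^3}\,y
\ge\frac{cy^3}{N^2}-\frac{Cy}N .
$$
Hence $y^2\le CN$. This proves $|\nabla p|\le C$. Finally, $|(V_1,V_2)|\ge c$ for $p_2+c\le p\le p_1$ and $|K|\le C$, so \eqref{bc} gives $\mu\le C$.
\end{proof}

\subsection{The regularized free boundary problem}\label{s33}

\begin{proposition}\label{prop:ex}
For every small $\varepsilon>0$ there is a regularized solution of angle $\alpha_1$.
\end{proposition}

\begin{proof}
1. \emph{The set.} Let $\mathcal X$ consist of the pairs $(\hat\phi,\hat p)$ with $\hat\phi\in C^1([-1,1])$ odd, $\hat\phi(1)=0$, and $\hat p\in C^1(\{r\le r_\varepsilon\})$ even in $\theta$. To $(\alpha,\hat\phi,\hat p)$ we associate
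$$
\phi(\theta)=\frac{\alpha\theta}{\theta_*}+\hat\phi\Big(\frac\theta{\theta_*}\Big),\quad\
S(\theta)=\frac1{r_\varepsilon}\exp\int_\theta^{\theta_*}\tan(t-\phi(t))\,\dd t,\quad\
p=p_1+\hat p-\hat p(P_+).
$$
For $\delta>0$, let $\cO$ be the bounded, relatively open set defined by
$$
\|(\hat\phi,\hat p)\|<\frac1\delta,\quad |\theta-\phi|<\frac\pi2-\delta,\quad
S^2+K^2>r_\varepsilon^{-2}+\delta,\quad p>\max\{r^2,p_2\}+\delta\ \text{ in }\Ob .
$$
Each point of $\overline\cO$ gives a configuration whose normal angle is $\phi$. The point $(0,0,0)$ gives a straight shock with $p\equiv p_1$, and it lies in $\cO$ for small $\delta$.

2. \emph{The map.} Take $u$ and $\tilde\mu$ as constructed in Lemma \ref{lem:lin}, and extend $u$ to the disc $\{r\le r_\varepsilon\}$ by
$$
u(\sigma,\theta)=2u(S(\theta),\theta)-u(2S(\theta)-\sigma,\theta)\qquad\text{for }\sigma<S(\theta).
$$
The values and the gradients match on $\Gsh$, so the extension is bounded in the $C^1$ and $C^{1,\gamma}$ norms. Define $T(\alpha,\hat\phi,\hat p)\in\mathcal X$ by
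$$
\phi_{\rm new}(\theta)=\lambda\int_0^\theta\frac{S\tilde\mu}{S^2+K^2}\,\dd t,\qquad \hat p_{\rm new}=\lambda u,
$$
where $\lambda\ge0$ is determined by $\phi_{\rm new}(\theta_*)=\alpha$. For $\alpha=0$ we have $\lambda=0$, so $T(0,\cdot)=0$.

The bounds of Lemma \ref{lem:D}(a) are uniform on $\overline\cO$. In particular $|e^W|$ is bounded above and below, so $\lambda$ is bounded. Thus the range of $T$ is bounded in $C^{1,\gamma}\times C^{1,\gamma}$, and $T$ is compact. Along a convergent sequence in $\overline\cO$, the domains and the boundary data in \eqref{W} converge uniformly, and the coefficients converge boundedly and locally uniformly. Every subsequential limit of the functions $W$ therefore solves the limiting problem \eqref{W}. By uniqueness and compactness, $T$ is continuous.

3. \emph{The fixed points.} At a fixed point with $\alpha>0$, we have $\lambda>0$, $p=p_1+\lambda u$, and $\mu=\lambda\tilde\mu$ by \eqref{phi}. Hence $(S,p)$ is a regularized solution. Propositions \ref{prop:C0} and \ref{prop:C1} bound $\|(\hat\phi,\hat p)\|$ from above, and $p-\max\{r^2,p_2\}$ from below, independently of $\delta$ and $\alpha$. By \eqref{id2},
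$$
S^2+K^2\ge h^{-2}>r_\varepsilon^{-2},\qquad \cos(\theta-\phi)=S\sqrt{\pb}\ge r_2/r_1 .
$$
So, if $\delta=\delta(\varepsilon)$ is small, all fixed points in $\overline\cO$ lie in $\cO$, and (LS) applies.
\end{proof}

\subsection{Solution of Problem \ref{prob}}\label{s34}
Let $\varepsilon\to0$ in Proposition \ref{prop:ex}. The shocks are bounded in $C^2$ and the pressures are uniformly Lipschitz. By Lemma \ref{lem:smooth}, all derivatives are locally bounded away from the sonic circle. A subsequence therefore converges to a pair $(S,p)$ with the regularity stated in Theorem \ref{main}. From now on, $\Omega$ and $\Gsh$ refer to this limit. It satisfies \eqref{eq}, \eqref{bc}--\eqref{id2}, the estimates of Propositions \ref{prop:C0} and \ref{prop:C1}, and
$$
\mu\ge0,\qquad S(\theta_1)=1/r_1,\qquad \phi(\theta_1)=\alpha_1,\qquad p=p_1\ \text{ on }\Gso .
$$
Since $R^2\ge\pb$ by \eqref{id2}, properties (i) and (iii) hold.

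To prove (ii), note that $\phi$ is nondecreasing and runs from $-\alpha_1$ to $\alpha_1$. So $\Gsh$ is a convex graph with slope $\tan\phi$. Also $\mu\not\equiv0$, so $p$ is not constant, and $p<p_1$ in $\Omega$ by (E3). If $\Gsh$ contained a segment, then $\nabla p=0$ on it by \eqref{bc}, and $D^2p=0$ on it by the equation. Continuing $p$ by a constant across the segment would give a $C^{2,1}$ solution of \eqref{eq}, which is elliptic there. By analyticity, $p$ would be constant in $\Omega$. This proves (ii).

By Lemma \ref{lem:RH}, the next proposition shows that $p$ and $R=1/S$ solve Problem \ref{prob}.

\begin{proposition}\label{prop:sign}
We have $K\ge0$ on $[0,\theta_1]$.
\end{proposition}

\begin{proof}
1. \emph{A potential.} Let $\Omega^+=\Omega\cap\{0<\theta<\pi\}$, and extend $S$ by $1/r_1$ to $[\theta_1,\pi]$. Define
$$
\psi=\psi_0(\theta)+\int_{S(\theta)}^\sigma p\,\dd\sigma,\qquad
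\psi_0=\begin{cases}p_2S,&\theta\le\theta_1,\\[2pt]
\dfrac{p_1}{r_1}-\dfrac{p_1-p_2}h\cos(\theta-\alpha_1),&\theta\ge\theta_1 .\end{cases}
$$
Then
$$
v:=\psi_\theta=v_0(\theta)+\int_{S(\theta)}^\sigma y\,\dd\sigma,\qquad
v_0=\begin{cases}JK,&\theta\le\theta_1,\\[2pt]
\dfrac{p_1-p_2}h\sin(\theta-\alpha_1),&\theta\ge\theta_1 .\end{cases}
$$
Both $\psi_0$ and $v_0$ are continuous at $\theta_1$, because $\Gsh$ is tangent there to the line $\sigma=\cos(\theta-\alpha_1)/h$. So $\psi\in C^1(\Omega^+)$, and $v$ is continuous in $\overline{\Omega^+}\setminus\{0\}$. We claim that
\begin{equation}\label{pot}
\mathcal E:=\psi_{\theta\theta}+\psi-\sigma p+aq=0 .
\end{equation}
For $\theta\ne\theta_1$, we have $\mathcal E_\sigma=Lp+F=0$. On $\Gsh$, \eqref{phi}--\eqref{id2} give
$$
\mathcal E=(JK)'+Ky-JS+aq=2Kp'-J\mu+(a+K^2)q=J\mu\big(z-1+(1-z)\big)=0 .
$$
For $\theta>\theta_1$, let $\sigma\downarrow1/r_1$. Then $aq\to0$ and $\psi\to\psi_0$ uniformly, so $\mathcal E$ tends to $\psi_0''+\psi_0-p_1/r_1=0$ as a distribution in $\theta$. This proves \eqref{pot} for $\theta\neq\theta_1$. As $\psi$ is $C^1$ and $\psi_\sigma=p$, equation \eqref{pot} shows that $\psi$ is also smooth across $\theta=\theta_1$.

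2. \emph{A minimum principle.} Differentiating \eqref{pot} in $\theta$ gives
$$
\mathcal Lv:=Lv+\Big(\frac q{p^2}-\sigma\Big)v_\sigma+v=0 .
$$
On the other hand, by \eqref{eqs},
$$
\mathcal L(\sigma\sqrt p)=-\tfrac14\sigma p^{-3/2}(aq^2+y^2)\le0 .
$$
Hence $U=v/(\sigma\sqrt p)$ solves an elliptic equation whose zero-order coefficient is nonpositive. We have $U=0$ for $\theta=0$, and $U>0$ for $\theta=\pi$ and on the closed sonic part of $\partial\Omega^+$. Also $U\to0$ at the origin, because $|y|\le C/\sigma$. If $K$ is negative somewhere, the strong maximum principle shows that $U$ attains a negative minimum over $\overline{\Omega^+}$ at a point of $\Gsh$, where $U=JK/(S\sqrt p)$.

At that point $KU'/U=0$ and $U_\sigma/U\le0$. By \eqref{phi}--\eqref{id2}, these relations read
$$
\pb\mu\Big(1-\frac{mz}4\Big)=\frac1S,\qquad
\frac1S\ge\frac y{JK}-\frac q{2p}=\pb\mu\,\frac{m(3-z)}{2-m}.
$$
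The first gives $\mu>0$ and $mz<4$. Together they give
$$
4m-2\le\tfrac14mz\,(2+m).
$$
Since $mz<4$, this forces $m<\frac43$. Since $z<2m$, it then gives $4m-2<\frac53m^2$. But the concave function $4m-2-\frac53m^2$ is positive at $m=1$ and at $m=\frac43$, a contradiction.
\end{proof}

\section{Optimal Regularity at the Sonic Boundary}\label{s4}

It remains to prove Theorem \ref{main}(iv). We use a barrier of the same form as in \eqref{bar}. Put $\varphi=p_1-p$ and $x=\sigma-1/r_1$. In $\Omega$,
$$
\varphi>0,\qquad L\varphi+\sigma\varphi_\sigma-\frac{\varphi_\sigma^2}{p^2}=0,\qquad 0<a\le2\sigma x .
$$
Fix an interval $[\theta_0-d,\theta_0+d]\subset(\theta_1,2\pi-\theta_1)$, and let $k=p_2^2/(4r_1)$. For $0<s<x_0$, consider in the rectangle $\{0<x<x_0,\ |\theta-\theta_0|<d\}$ the function
$$
\underline\varphi=\lambda\big((x+s)^{3/4}-s^{3/4}-(\theta-\theta_0)^2\big),\qquad \lambda=\tfrac43ks^{1/4}.
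$$
It satisfies $0<\underline\varphi_\sigma\le k$, with equality at $x=0$. First choose $x_0$ so small that
$$
(2x_0)^{3/4}<d^2,\qquad 3(2x_0)^{-1/4}>32r_1 .
$$
Then choose $s$ so small that $\underline\varphi\le\varphi$ on the side $x=x_0$. On the other three sides, $\underline\varphi\le0\le\varphi$. At a negative interior minimum of $\varphi-\underline\varphi$ we would have
$$
0\ge-\tfrac12\sigma\underline\varphi_\sigma-2\lambda+\sigma\underline\varphi_\sigma-\tfrac14\sigma\underline\varphi_\sigma
=\lambda\big(\tfrac3{16}\sigma(x+s)^{-1/4}-2\big)>0 .
$$
Hence $\varphi\ge\underline\varphi$, and $\liminf_{x\downarrow0}\varphi/x\ge k$ on the ray $\theta=\theta_0$. This is \eqref{opt}, with $c=k/p_1$ independent of $\theta_0$.

Finally, suppose that $(q,y)$ has a limit $(q_*,y_*)$ at $P_1$. Since $p$ is constant on $\Gso$, we have $y_*=0$. On $\Gsh$ we have $V_2q=V_1y$, and $V_2\ne0$ at $P_1$ because $z=2m$ there. So $q_*=0$, which contradicts \eqref{opt} on rays close to $P_1$. The same holds at $P_3$ by symmetry. The proof of Theorem \ref{main} is complete. \qed

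\begin{thebibliography}{99}

\bibitem{BCF}
M.~Bae, G.-Q. Chen, and M.~Feldman.
Regularity of solutions to regular shock reflection for potential flow.
{\em Invent. Math.} {\bf 175}:505--543, 2009.

\bibitem{CKK}
S.~\v{C}ani\'c, B.~L. Keyfitz, and E.~H. Kim.
Free boundary problems for nonlinear wave systems: Mach stems for interacting shocks.
{\em SIAM J. Math. Anal.} {\bf 37}:1947--1977, 2006.

\bibitem{Chen}
G.-Q. Chen.
Two-dimensional Riemann problems: transonic shock waves and free boundary problems.
arXiv:2204.00692, 2022.

\bibitem{CDX}
G.-Q. Chen, X.~Deng, and W.~Xiang.
Shock diffraction by convex cornered wedges for the nonlinear wave system.
{\em Arch. Ration. Mech. Anal.} {\bf 211}:61--112, 2014.

\bibitem{CF}
G.-Q. Chen and M.~Feldman.
{\em The Mathematics of Shock Reflection-Diffraction and von Neumann's Conjectures}.
Princeton University Press: Princeton, 2018.

\bibitem{CWZ}
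G.-Q. Chen, Q.~Wang, and S.~Zhu.
Global solutions of a two-dimensional Riemann problem for the pressure gradient system.
arXiv:2008.10635, 2020.

\bibitem{EL}
V.~Elling and T.-P. Liu.
Supersonic flow onto a solid wedge.
{\em Comm. Pure Appl. Math.} {\bf 61}:1347--1448, 2008.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
{\em Elliptic Partial Differential Equations of Second Order}.
Springer-Verlag: Berlin, 2001.

\bibitem{LS}
J.~Leray and J.~Schauder.
Topologie et \'equations fonctionnelles.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 51}:45--78, 1934.

\bibitem{Lighthill}
M.~J. Lighthill.
The diffraction of blast. I.
{\em Proc. Roy. Soc. London Ser. A}, {\bf 198}:454--470, 1949.

\bibitem{Morrey}
C.~B. Morrey.
On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I.
{\em Amer. J. Math.} {\bf 80}:198--218, 1958.

\bibitem{Vekua}
I.~N. Vekua.
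{\em Generalized Analytic Functions}.
Pergamon Press: Oxford, 1962.

\bibitem{ZLZ}
P.~Zhang, J.~Li, and T.~Zhang.
On two-dimensional Riemann problem for pressure-gradient equations of the Euler system.
{\em Discrete Contin. Dynam. Systems}, {\bf 4}:609--634, 1998.

\bibitem{Zheng}
Y.~Zheng.
A global solution to a two-dimensional Riemann problem involving shocks as free boundaries.
{\em Acta Math. Appl. Sin.} {\bf 19}:559--572, 2003.

\end{thebibliography}
\end{document}
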